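\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\slope}{\mathrm{slope}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

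\title[The Daugavet equation and the Lipschitz numerical index]{The Daugavet equation and the numerical index for Lipschitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Daugavet and the alternative Daugavet equations for Lipschitz operators which are slicely countably determined only locally or infinitesimally, at almost every point. We also show that numerical index one does not imply Lipschitz numerical index one, and we find all possible pairs of values of the two indices, for real and for complex spaces.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work \cite{KMMW} of V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and D.~Werner, who carried part of the linear theory of the Daugavet equation over to Lipschitz maps. They close by asking whether a Banach space with numerical index~$1$ must have Lipschitz numerical index~$1$.

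We have two purposes. One is to weaken the hypothesis of their main theorem. The other is to answer their question in the negative, over both fields, and to describe exactly how the two indices can be related.

We begin with the definitions and the earlier results. For Banach spaces $X$ and $Y$, let $L(X,Y)$ be the space of bounded linear operators and $\Lip(X,Y)$ the space of Lipschitz maps, with the Lipschitz constant $\|T\|$ as seminorm. We shorten these to $L(X)$ and $\Lip(X)$ if $Y=X$. With $\T$ the set of scalars of modulus one, the \emph{Daugavet equation} and the \emph{alternative Daugavet equation} for $T\in\Lip(X)$ read
\begin{gather}
\|\Id+T\|=1+\|T\|,\tag{DE}\label{DE}\\
\max_{\theta\in\T}\|\Id+\theta T\|=1+\|T\|.\tag{aDE}\label{aDE}
\end{gather}
Both are unaffected by multiplying $T$ by a positive number. If all rank-one linear operators on $X$ satisfy \eqref{DE}, then $X$ has the \emph{Daugavet property} \cite{KSSW}; the \emph{alternative Daugavet property} \cite{MaOi} is defined in the same way from \eqref{aDE}.

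A \emph{slice} of a set is its intersection with an open half-space, provided this is not empty. A bounded set $A$ is \emph{slicely countably determined} (SCD) \cite{SCD} if it has a sequence of slices such that $A\subset\cconv(B)$ for each $B\subset A$ meeting all of them. For a Lipschitz map $T$ defined on a set $V$, put
\[
\slope(T)=\Bigl\{\frac{Tx-Ty}{\|x-y\|}: x,y\in V,\ x\neq y\Bigr\}.
\]
By \cite[Theorems~3.4 and~3.7]{KMMW}, on a space with the Daugavet property (resp.\ the alternative Daugavet property), a Lipschitz operator with SCD slope satisfies \eqref{DE} (resp.\ \eqref{aDE}). This was extended to Daugavet centers in \cite{CJT}, under the same hypothesis on the slope.

Following R.~Wang, X.~Huang, and D.~Tan \cite{WHT}, the \emph{numerical radius} of $T\in\Lip(X)$ is
\[
v(T)=\sup\Bigl\{\frac{|x^*(Tx-Ty)|}{\|x-y\|}: x\neq y,\ x^*\in S_{X^*},\ x^*(x-y)=\|x-y\|\Bigr\}.
\]
The infimum of $v(T)$ over the norm-one elements of $L(X)$ is the \emph{numerical index} $n(X)$, and the infimum over those of $\Lip(X)$ is the \emph{Lipschitz numerical index} $n_L(X)$. Thus $n_L(X)\leq n(X)$. The values of $n(X)$ fill $[0,1]$ for real spaces and $[1/\mathrm{e},1]$ for complex ones, and all of them occur in dimension two \cite{DMPW}. Both indices of $X\oplus_\infty Y$ are the minima of the corresponding indices of the summands (\cite{MaPa}, \cite[Section~4]{WHT}).

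It was asked in \cite{WHT} whether $n_L(X)=n(X)$ always holds. Both indices equal $1$ for lush spaces (\cite[Theorem~2.6]{WHT}, \cite[Theorem~4.1]{KMMW}). A.~P\'erez-Hern\'andez \cite{PH} proved the equality for real spaces which are separable or dual, and G.~Choi, M.~Han, and M.~Jung \cite{CHJ} extended it to real spaces which are $1$-complemented in their bidual. It is also observed in \cite{PH} that the complex Euclidean plane has $n=1/2$ and $n_L=0$. Three problems are left open there: the equality for all real spaces, the question of \cite{KMMW} quoted above, and the range of the pair $(n(X),n_L(X))$ for complex spaces. We settle all three.

In Section~\ref{sec:random} we construct a random sequence which almost surely meets any prescribed slice. It is used in Section~\ref{sec:DE} to obtain \eqref{DE} and \eqref{aDE} when the SCD condition holds only near, or to first order at, almost every point. This contains the theorems of \cite{KMMW} just quoted. It also covers the Lipschitz operators that fix no copy of $\ell_1$ at any point, and those dominated by a Lipschitz map into a space with the Radon-Nikod\'ym property. In Section~\ref{sec:real} we show that for real spaces $(n(X),n_L(X))$ takes every value $(\alpha,\beta)$ with $0\leq\beta\leq\alpha\leq1$. The examples have density character $\aleph_1$, which is the least possible for $\beta<\alpha$ by \cite{PH}. In Section~\ref{sec:complex} we show that for complex spaces the range is given by $1/\mathrm{e}\leq\alpha\leq1$ and $0\leq\beta\leq\alpha$, with separable examples. In particular, $n(X)=1$ and $n_L(X)=0$ can hold together over either field.

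As usual, $B_X$ and $S_X$ are the unit ball and the unit sphere of $X$, and $\cconv$ denotes the closed convex hull. ``Linear'' refers to the scalar field of the space, whereas derivatives are always real-linear. We shall use the estimate
\begin{equation}\label{eq:lumer}
v(T)\leq\frac1\tau\Bigl(\max_{\theta\in\T}\|\Id+\tau\theta T\|-1\Bigr)\qquad(\tau>0),
\end{equation}
which is immediate from the definition. For linear $T$ the right-hand side tends to $v(T)$ as $\tau\to0$ \cite[\S9]{BD}.

\section{Slices and random sequences}\label{sec:random}

To treat both properties at once, put $\Theta=\{1\}$ if $X$ is assumed to have the Daugavet property and $\Theta=\T$ if it is assumed to have the alternative Daugavet property. By \cite[Lemma~2.2]{KSSW} and \cite[Proposition~2.1]{MaOi}, for all $y\neq0$ and $\eta>0$ the set
\[
A(y,\eta)=\Bigl\{z\in S_X:\max_{\theta\in\Theta}\|y+\theta z\|>\|y\|+1-\eta\Bigr\}
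\]
meets every slice of $S_X$. Hence $\cconv A(y,\eta)=B_X$. The next lemma is a random version of the construction of $\ell_1$-sequences in \cite{KSSW}. In (b) the exceptional event may depend on the slice.

\begin{lemma}\label{lem:random}
Let $X$ be a separable space with the Daugavet property or the alternative Daugavet property, let $u\in S_X$ and $0<\eps<1$. There are finitely-valued random vectors $z_1,z_2,\dots$ in $S_X$ with the following properties.
\begin{itemize}
\item[(a)] For each realization there is $x^*\in B_{X^*}$ such that $\re x^*(u)\geq1-\eps$ and $\max_{\theta\in\Theta}\re x^*(\theta z_k)\geq1-\eps$ for all $k$.
\item[(b)] For each slice $S$ of $S_X$, almost surely some $z_k$ belongs to $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(x_k)$ list a countable dense subset of $S_X$, each point infinitely often, and put $y_0=u$. Suppose that the first $k-1$ choices have been made and have produced $y_{k-1}\neq0$. Take a convex combination of elements of $A(y_{k-1},2^{-k}\eps)$ at distance less than $1/k$ from $x_k$. Let $z_k$ be one of these elements, drawn with the coefficients as probabilities. Put $y_k=y_{k-1}+\theta_kz_k$, where $\theta_k\in\Theta$ is such that $\|y_k\|>\|y_{k-1}\|+1-2^{-k}\eps$.

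Then $\|y_k\|>k+1-\eps$. So a norm-one functional attaining the norm of $y_k$ has real part greater than $1-\eps$ at each of $u,\theta_1z_1,\dots,\theta_kz_k$. A weak$^*$ cluster point of these functionals gives (a).

For (b), write $S=\{z\in S_X:\re y^*(z)>\alpha\}$ with $\|y^*\|=1$; we may suppose that $\alpha\geq-1$. There are $\delta>0$ and infinitely many $k>1/\delta$ with $\re y^*(x_k)>\alpha+2\delta$. For such $k$, the conditional expectation of $\re y^*(z_k)$, given the previous choices, exceeds $\alpha+\delta$. The conditional probability of $z_k\in S$ is therefore at least $\delta/2$, and (b) follows.
\end{proof}

We also need a notion of null set in a separable space $X$. A \emph{cube measure} is the distribution of $a+\sum_{k\geq0}t_kh_k$, where $a\in X$, the $t_k$ are independent and uniform on $[0,1]$, and the $h_k$ are non-zero vectors with dense real span and $\sum\|h_k\|<\infty$. A property holds \emph{almost everywhere} if it holds outside a Borel set which is null for all cube measures. A Lipschitz map from $X$ to a space with the Radon-Nikod\'ym property is G\^ateaux differentiable almost everywhere: the exceptional set is Aronszajn null \cite[Theorem~6.42]{BL}, hence null in our sense by Fubini's theorem.

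Given $a\neq b$ and $\delta>0$, call a cube measure $\mu$ \emph{adapted to $(a,b,\delta)$} if it is based at $a$, $h_0=b-a$, and $\sum_{k\geq1}\|h_k\|<\delta\|b-a\|$. Put $w=\sum_{k\geq1}t_kh_k$. Integrating first in $t_0$, we get for $f\in\Lip(X,\R)$
\begin{equation}\label{eq:cube}
\int Df(x)(b-a)\,d\mu(x)=\E\bigl[f(b+w)-f(a+w)\bigr]\geq f(b)-f(a)-2\delta\|f\|\,\|b-a\|.
\end{equation}

The following consequence is needed only in Section~\ref{sec:complex}. For real spaces it is the essence of \cite[Theorem~2.1]{PH}, and the averaging device goes back to \cite{GK}.

\begin{lemma}\label{lem:linearize}
Let $X$ be separable, $T\in\Lip(X)$ and $\eps>0$. There is a bounded real-linear $L\colon X\to X$ with $\|L\|\geq\|T\|-\eps$ and $v(L)\leq v(T)$.
\end{lemma}

\begin{proof}
Let $\mu$ be adapted to $(a,b,\delta)$. Regarding $X$ as a real space, define a bounded operator $L\colon X\to X^{**}$ by $\langle Lh,\varphi\rangle=\int D(\varphi\circ T)(x)h\,d\mu(x)$. If $\xi=a+\sum t_jh_j$, integration in $t_k$ shows that $Lh_k$ is the Bochner integral $\E[T(\xi+(1-t_k)h_k)-T(\xi-t_kh_k)]$. So $L$ takes values in $X$, and
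\[
\|L(b-a)-(Tb-Ta)\|\leq2\delta\|T\|\,\|b-a\|.
\]
A suitable choice of $a,b,\delta$ now gives $\|L\|\geq\|T\|-\eps$. Finally, let $h\in S_X$ and $x^*\in S_{X^*}$ satisfy $x^*(h)=1$, and let $\varphi=\re\theta x^*$ with $\theta\in\T$. Then $D(\varphi\circ T)(x)h\leq v(T)$ wherever the derivative exists. Hence $|x^*(Lh)|\leq v(T)$.
\end{proof}

\section{The Daugavet equation under pointwise hypotheses}\label{sec:DE}

For $T\in\Lip(X)$ and $x,h\in X$, put
\[
p_x(h)=\limsup_{t\to0}\frac{\|T(x+th)-Tx\|}{|t|}.
\]
This is a Borel function of $(x,h)$, and it is Lipschitz in $h$.

\begin{definition}
We say that $T$ is \emph{SCD at the point $x$} if one of the following holds.
\begin{itemize}
\item[(i)] There is an open convex neighborhood $V$ of $x$ such that $\slope(T|_V)$ is SCD.
\item[(ii)] There is a bounded real-linear operator $A$ from $X$ to some Banach space such that $A(S_X)$ is SCD and $p_x(h)\leq\|Ah\|$ for all $h\in X$.
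\end{itemize}
\end{definition}

The hypothesis of \cite{KMMW} is (i) with $V=X$. Here is the principal result of this section.

\begin{theorem}\label{thm:DE}
Let $X$ be a separable Banach space with the Daugavet property (resp.\ the alternative Daugavet property). If $T\in\Lip(X)$ is SCD at almost every point, then $T$ satisfies \eqref{DE} (resp.\ \eqref{aDE}).
\end{theorem}

\begin{proof}
Assume that $\|T\|=1$ and fix $0<\eps<1/4$. Choose $a\neq b$ with $\|Tb-Ta\|>(1-\eps)\|b-a\|$, and put
\[
h=\frac{b-a}{\|b-a\|},\qquad u=\frac{Tb-Ta}{\|Tb-Ta\|}.
\]
Let $\mu$ be adapted to $(a,b,\eps)$, and let $(z_k)$ be given by Lemma~\ref{lem:random} for $u$ and $\eps$. The set $O$ of points satisfying (i) is a countable union of open convex sets $V_m$ on which $T$ has SCD slope. Put
\[
B_m=\Bigl\{\frac{T(x+tz_k)-Tx}{t}: k\in\N,\ t>0,\ x\in V_m,\ x+tz_k\in V_m\Bigr\}.
\]

We claim first that almost surely
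\begin{equation}\label{eq:local}
\slope(T|_{V_m})\subset\cconv(B_m)\quad\text{for all }m.
\end{equation}
Only countably many determining slices are involved, so it is enough to see that a fixed slice $\{y\in\slope(T|_{V_m}):\re y^*(y)>\alpha\}$ almost surely meets $B_m$. The function $f=\re y^*\circ T$ has a difference quotient greater than $\alpha$ between two points of $V_m$. By \eqref{eq:cube}, applied to these points with a small $\delta$, there is $x\in V_m$ at which $f$ is G\^ateaux differentiable and $\{z\in S_X:Df(x)z>\alpha\}$ is not empty. Almost surely this set contains some $z_k$. For small $t>0$, the vector $(T(x+tz_k)-Tx)/t$ then lies in $B_m$ and in the given slice.

Next, let $x$ satisfy (ii). The determining slices of $A(S_X)$ pull back to slices of $S_X$, so almost surely $Ah\in\cconv\{Az_k:k\in\N\}$. Consequently, almost surely
\begin{equation}\label{eq:infinitesimal}
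\inf\bigl\{p_x(h-z):z\in\conv\{z_k:k\in\N\}\bigr\}=0.
\end{equation}
The infimum may be taken over rational convex combinations, so it is jointly measurable in $x$ and the realization. By Fubini's theorem we can fix a realization for which \eqref{eq:local} holds and \eqref{eq:infinitesimal} holds for $\mu$-almost every $x\notin O$.

Let $x^*$ be the functional of Lemma~\ref{lem:random}(a) for this realization, and now put $f=\re x^*\circ T$. Since $f(b)-f(a)>(1-2\eps)\|b-a\|$, inequality \eqref{eq:cube} shows that $Df(x)h>1-4\eps$ on a set of positive measure. Take $x$ in this set which either lies in some $V_m$ or satisfies \eqref{eq:infinitesimal}. In the first case $\re x^*$ exceeds $1-4\eps$ somewhere on $\slope(T|_{V_m})$, hence somewhere on $B_m$. In the second case, as $|Df(x)(h-z)|\leq p_x(h-z)$, we have $Df(x)z_k>1-4\eps$ for some $k$. In both cases there are $x'\in X$, $t>0$ and $k$ with
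\[
\re x^*\Bigl(\frac{T(x'+tz_k)-Tx'}{t}\Bigr)>1-4\eps.
\]
Choosing $\theta\in\Theta$ with $\re x^*(\theta z_k)\geq1-\eps$, we obtain
\[
\|\Id+\bar\theta T\|=\|\theta\,\Id+T\|\geq\re x^*\Bigl(\theta z_k+\frac{T(x'+tz_k)-Tx'}{t}\Bigr)>2-5\eps.\qedhere
\]
\end{proof}

If $X$ is not separable, then \cite[Lemmas~3.5 and~3.11]{KMMW} provide a separable subspace $E$ with the same property as $X$, such that $T(E)\subset E$ and $\|T|_E\|=\|T\|$. It suffices to prove the equation for $T|_E$. The construction allows $E$ to contain any given countable set, so if $\slope(T)$ is SCD we can make $\slope(T|_E)$ dense in it, and hence SCD. Thus Theorem~\ref{thm:DE} contains \cite[Theorems~3.4 and~3.7]{KMMW}.

To state two new cases, say that $T$ \emph{fixes a copy of $\ell_1$ at $x$} if there are $c>0$ and a real subspace $F\subset X$ isomorphic to real $\ell_1$ such that
\[
\liminf_{t\to0}\frac{\|T(x+th)-Tx\|}{|t|}\geq c\|h\|\qquad(h\in F).
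\]
Part (a) below is a non-linear form of a theorem of Shvidkoy \cite{Shv}.

\begin{corollary}\label{cor:DE}
Let $X$ be any Banach space with the Daugavet property (resp.\ the alternative Daugavet property). Then $T\in\Lip(X)$ satisfies \eqref{DE} (resp.\ \eqref{aDE}) in each of the following cases.
\begin{itemize}
\item[(a)] There is no point at which $T$ fixes a copy of $\ell_1$.
\item[(b)] There are a space $W$ with the Radon-Nikod\'ym property and $G\in\Lip(X,W)$ such that $\|Tx-Ty\|\leq\|Gx-Gy\|$ for all $x,y\in X$.
\end{itemize}
\end{corollary}

\begin{proof}
Both hypotheses pass to $T|_E$, so we may suppose that $X$ is separable. Separable closed bounded convex sets are SCD if they have the Radon-Nikod\'ym property or contain no $\ell_1$-sequence \cite{SCD}, and a set is SCD if its closed convex hull is \cite[Lemma~3.1]{KMMW}. So in case (b), condition (ii) holds with $A=DG(x)$ at every point of differentiability of $G$.

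For (a), recall Kirchheim's theorem \cite{Kir}: for a Lipschitz map from $\R^n$ to a metric space, at almost every point the upper limit defining $p_x$ is a limit and is a seminorm in $h$. Given a cube measure, apply this in the variables $t_0,\dots,t_n$ for each $n$. By Fubini's theorem and the Lipschitz dependence on $h$, the same conclusion holds for $T$ almost everywhere in $X$. At such a point, let $A$ be the canonical map from $X$ to the completion of $(X/\ker p_x,p_x)$. If $\overline{A(B_X)}$ contained an $\ell_1$-sequence, there would be one of the form $(Ax_n)$ with $x_n\in B_X$. Then $T$ would fix at $x$ the copy of $\ell_1$ spanned by the $x_n$. Hence $A(S_X)$ is SCD and (ii) holds.
\end{proof}

The extension is a proper one. On real $L_1[0,1]$, let $G(x)=\min\{1,\max\{0,\int x\}\}$ and $Tx=\one_{[0,G(x)]}$. Then $\|Tx-Ty\|=|G(x)-G(y)|$, so both (a) and (b) apply. On the other hand, $\slope(T)$ consists of the functions $c\one_I/|I|$, where $|c|\leq1$ and $I$ is an interval. Each of its slices contains such functions with $I$ arbitrarily short. Hence any sequence of slices is met by a family of functions supported in a common set of measure less than $1/2$. The closed convex hull of this family misses $\one_{[0,1]}$, so $\slope(T)$ is not SCD.

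In (b), the Radon-Nikod\'ym property cannot be replaced by the Asplund property or by the absence of $\ell_1$. Indeed, $C[0,1]$ has a bi-Lipschitz embedding into $c_0$ \cite{Ah}, and a multiple of this embedding dominates $-\Id$.

\section{Real spaces and Lipschitz numerical index}\label{sec:real}

On a space with $n(X)=1$ every linear operator satisfies \eqref{aDE}, and one might hope that every Lipschitz operator does too. We show that this fails as badly as it can.

\begin{theorem}\label{thm:real}
For every two-dimensional real normed space $Y$ there is a real Banach space $X$ of density character $\aleph_1$ with $n(X)=1$ and $n_L(X)=n(Y)$.
\end{theorem}

Two lemmas, valid over both fields, will supply the lower estimates here and in the next section. They isolate an argument used for vector-valued function spaces in \cite{MaPa} and \cite{WHT}.

\begin{definition}
Let $Y$ be a finite-dimensional space and $x\in B_X$. A pair of operators $d\in L(X,Y)$, $e\in L(Y,X)$ is a \emph{free coordinate at $x$} if $\|d\|\leq1$, $de=\Id_Y$, and $\|x+e(y-dx)\|\leq1$ for all $y\in B_Y$.
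\end{definition}

\begin{lemma}\label{lem:free-linear}
For $\xi\in Y$, $y_0\in B_Y$, $\rho\geq0$ and a real-linear $M\colon Y\to Y$, consider the condition
\begin{equation}\label{eq:state}
\bigl|y^*\bigl(\xi+M(y-y_0)\bigr)\bigr|\leq\rho\quad\text{whenever } y\in S_Y,\ y^*\in S_{Y^*},\ y^*(y)=1.
\end{equation}
\begin{itemize}
\item[(a)] If $(d,e)$ is a free coordinate at $x$ and $L\colon X\to X$ is bounded and real-linear, then \eqref{eq:state} holds with $\xi=dLx$, $y_0=dx$, $M=dLe$ and $\rho=v(L)$.
\item[(b)] If \eqref{eq:state} holds and $M$ is linear, then $\rho\geq n(Y)\|\xi\|$. Moreover, $\rho\geq|y^*(\xi)|$ for every $y^*\in S_{Y^*}$ such that $y^*M$ vanishes on $\ker y^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $y^*d\in B_{X^*}$ takes the value $1$ at $x+e(y-dx)\in B_X$.

For (b), put $\zeta=\xi-My_0$. Applying \eqref{eq:state} to the pairs $(\theta y,\bar\theta y^*)$, $\theta\in\T$, gives $|y^*(\zeta)|+|y^*(My)|\leq\rho$. By convexity there is $y_1\in S_Y$ with $\|\zeta+My_1\|\geq\|\xi\|$. Take $y_1^*\in S_{Y^*}$ with $y_1^*(y_1)=1$. The operator $\Phi=M+y_1^*(\cdot)\zeta$ has $\|\Phi\|\geq\|\xi\|$ and $v(\Phi)\leq\rho$, which proves the first assertion. For the second, take $y\in S_Y$ with $y^*(y)=1$. Then $y^*M=y^*(My)\,y^*$, so $|y^*(\xi)|\leq|y^*(\zeta)|+|y^*(My)|\leq\rho$.
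\end{proof}

\begin{lemma}\label{lem:free-lip}
Let $T\in\Lip(X)$, $a\neq b$, and let $(d,e)$ be a free coordinate at $x=(b-a)/\|b-a\|$. Then $v(T)\geq n_L(Y)\,q$, where $q=\|d(Tb-Ta)\|/\|b-a\|$.
\end{lemma}

\begin{proof}
Write $dx=\lambda y_1+(1-\lambda)y_2$ with $y_1,y_2\in S_Y$ and $0<\lambda<1$, and put $x_i=x+e(y_i-dx)$. Then $x=\lambda x_1+(1-\lambda)x_2$. Passing from $a$ to $b$ in two steps, along $x_1$ and along $x_2$, we find $i$, $a'\in X$ and $r>0$ with $\|d(T(a'+rx_i)-Ta')\|\geq rq$.

Take $y^*\in S_{Y^*}$ with $y^*(y_i)=1$ and define $Iy=y^*(y)(x-edx)+ey$. For $y\in B_Y$ we have $\|c(x-edx)+ey\|\leq1$ when $|c|=1$, hence also when $|c|\leq1$. So $\|I\|\leq1$. Since $dI=\Id_Y$, the map $I$ is an isometric embedding, and $Iy_i=x_i$. Now $\Phi(y)=dT(a'+Iy)$ has $\|\Phi\|\geq q$. If $z^*\in S_{Y^*}$ norms $y-y'$, then $z^*d$ norms $Iy-Iy'$, so $v(\Phi)\leq v(T)$.
\end{proof}

We turn to the construction. Its source is the example of Aharoni and Lindenstrauss \cite{AL}, in which an almost disjoint family produces a quotient map with a Lipschitz lifting and no linear one. We put a small copy of that example at each node of a tree.

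Fix a set $\Gamma$ of cardinality $\aleph_1$ and infinite sets $A_\gamma\subset\N$, $\gamma\in\Gamma$, with pairwise finite intersections. Let $\Lambda$ be the set of finite sequences in $\Gamma$. For $s\in\Lambda$ we write $|s|$ for its length, $s\gamma$ for its extension by $\gamma$, and $[s]$ for the set of sequences beginning with $s$. Let $(u_k^*)_{k\geq0}$ be dense in $S_{Y^*}$, and put $\varphi_s=u^*_{|s|}/(|s|+2)$. We work in
\[
\ell_\infty(\Lambda,Y)\oplus_\infty\ell_\infty(\Lambda\times\N),
\]
so an element $x$ has values $x(t)\in Y$ and $x(s,n)\in\R$. For $y\in Y$, let $e_{s\gamma}y$ be the element equal to $y$ on $[s\gamma]$, to $\varphi_s(y)$ on $\{s\}\times A_\gamma$, and to zero elsewhere. Let $X_0$ be the span of these elements and of the finitely supported functions on $\Lambda\times\N$. The space $X$ is the closure of $X_0$; its density character is $\aleph_1$.

\begin{lemma}\label{lem:real}
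The space $X$ has the following properties.
\begin{itemize}
\item[(a)] $\lim_{n\in A_\gamma}x(s,n)=\varphi_s(x(s\gamma)-x(s))$ for all $x\in X$, $s\in\Lambda$ and $\gamma\in\Gamma$.
\item[(b)] For $x\in X$ and $s\in\Lambda$, we have $x(s\gamma)=x(s)$ for all but countably many $\gamma$. In particular, each value $x(t)$ is taken again at nodes of every length greater than $|t|$.
\item[(c)] Let $x\in X_0\cap B_X$. If $|s|$ is large enough, then for every $\gamma$ the evaluation at $s\gamma$ and $e_{s\gamma}$ form a free coordinate at $x$. The evaluation at any $(s,n)$, with the corresponding unit vector, is a one-dimensional free coordinate at $x$.
\item[(d)] If $L\in L(X)$, $s\in\Lambda$ and $w\in\ker\varphi_s$, then $\varphi_s\bigl((Le_{s\gamma}w)(s\gamma)\bigr)=0$ for all but countably many $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $(e_ty)(s\gamma)-(e_ty)(s)$ is $y$ if $t=s\gamma$ and zero otherwise. This gives (b), and together with almost disjointness it gives (a) on the generators, hence on $X$.

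If $|s|$ is large, then $x\in X_0$ is constant on $[s]$ and vanishes on $\{s\}\times\N$. Adding $e_{s\gamma}(y-x(s\gamma))$, with $y\in B_Y$, replaces the values on $[s\gamma]$ by $y$ and those on $\{s\}\times A_\gamma$ by a number of modulus at most $2\|\varphi_s\|\leq1$. Nothing else changes. This proves the first part of (c), and the second is clear.

In (d), the elements $e_{s\gamma}w$, $\gamma\in\Gamma$, have disjoint supports because $\varphi_s(w)=0$. So $\sum_\gamma|x^*(e_{s\gamma}w)|<\infty$ for each $x^*\in X^*$. Apply this to the countably many functionals $x\mapsto(Lx)(s,n)$ and $x\mapsto\varphi_s((Lx)(s))$. For all but countably many $\gamma$, they all vanish at $e_{s\gamma}w$. Now apply (a) to $Le_{s\gamma}w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
\emph{The numerical index.} Let $L\in L(X)$ and $x\in X_0\cap B_X$. We must show that $v(L)\geq\|Lx\|$. Since $n(\R)=1$, Lemmas~\ref{lem:free-linear} and~\ref{lem:real}(c) give $v(L)\geq|(Lx)(s,n)|$ for all $(s,n)$.

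Now let $\xi=(Lx)(t)$ with $t\in\Lambda$, and let $\eps>0$. There are arbitrarily large $k$ with $u_k^*(\xi)>\|\xi\|-\eps$. For such a $k$, large enough for Lemma~\ref{lem:real}(c), choose $s$ with $|s|=k$ and $(Lx)(s)=\xi$. Let $w$ span $\ker u_k^*$. By parts (b) and (d) of that lemma, there is $\gamma$ with
\[
(Lx)(s\gamma)=\xi\qquad\text{and}\qquad u_k^*\bigl((Le_{s\gamma}w)(s\gamma)\bigr)=0.
\]
Lemma~\ref{lem:free-linear}, for the free coordinate at $s\gamma$, yields $v(L)\geq u_k^*(\xi)>\|\xi\|-\eps$. Hence $n(X)=1$.

\emph{The lower estimate for $n_L(X)$.} Let $T\in\Lip(X)$ and $a\neq b$ in $X_0$. By Lemma~\ref{lem:real}(b) and (c), every value of $Tb-Ta$ is taken at a coordinate which is free at $(b-a)/\|b-a\|$. Lemma~\ref{lem:free-lip} gives $v(T)\geq n_L(Y)\|Tb-Ta\|/\|b-a\|$. So $n_L(X)\geq n_L(Y)$, and $n_L(Y)=n(Y)$ by Lemma~\ref{lem:linearize}.

\emph{The upper estimate for $n_L(X)$.} Let $Z$ be the closed span in $\ell_\infty(\Lambda,Y)$ of the functions $y\one_{[t]}$ with $|t|\geq1$. For $z\in Z$ put $\Delta_{s,\gamma}(z)=\varphi_s(z(s\gamma)-z(s))$. As in \cite{AL}, define $\sigma(z)$ to be $z$ on $\Lambda$ and
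\[
\sigma(z)(s,n)=\sup_{\gamma:\,n\in A_\gamma}\Delta_{s,\gamma}(z)^+-\sup_{\gamma:\,n\in A_\gamma}\Delta_{s,\gamma}(z)^-,
\]
an empty supremum being $0$. Then
\begin{equation}\label{eq:sigma}
|\sigma(z)(s,n)-\sigma(z')(s,n)|\leq2\sup_\gamma|\Delta_{s,\gamma}(z-z')|,
\end{equation}
so $\sigma$ is Lipschitz. If $z=\sum y_t\one_{[t]}$ is a finite sum, then by almost disjointness $\sigma(z)$ differs from $\sum e_ty_t$ at only finitely many points $(s,n)$. Therefore $\sigma(Z)\subset X$.

Take $R\in L(Y)$ with $\|R\|=1$ and $v(R)=n(Y)$, and a node $t_0$ of length $k\geq1$. For $x\in X$ let $z_x(t)=\one_{[t_0]}(t)\,Rx(t)$. One checks on the generators that $z_x\in Z$. Put $Tx=\sigma(z_x)$. Since $T0=0$ and $(Te_{t_0}y)(t_0)=Ry$, we have $\|T\|\geq1$. Moreover, $\Delta_{s,\gamma}(z_x)=0$ if $|s|<k-1$, and $\|\varphi_s\|\leq1/(k+1)$ otherwise. By \eqref{eq:sigma}, the component of $T$ in $\ell_\infty(\Lambda\times\N)$ has Lipschitz constant at most $4/(k+1)$. Hence, for $\tau>0$,
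\[
\|\Id\pm\tau T\|\leq\max\Bigl\{\|\Id_Y\pm\tau R\|,\ 1+\frac{4\tau}{k+1}\Bigr\}.
\]
By \eqref{eq:lumer}, $v(T)\leq\max\{n(Y),4/(k+1)\}$. As $k$ is arbitrary, $n_L(X)\leq n(Y)$.
\end{proof}

\begin{corollary}
A pair $(\alpha,\beta)$ equals $(n(X),n_L(X))$ for some real Banach space $X$ if and only if $0\leq\beta\leq\alpha\leq1$. The space can be taken of density character $\aleph_1$.
\end{corollary}

\begin{proof}
Necessity is clear. Take two-dimensional spaces with $n(Y)=\beta$ and $n(Y')=\alpha$, so that also $n_L(Y')=\alpha$. If $X$ is associated with $Y$ by Theorem~\ref{thm:real}, then $X\oplus_\infty Y'$ has the required indices.
\end{proof}

\section{Separable complex spaces and Lipschitz numerical index}\label{sec:complex}

For complex spaces, conjugate-linear operators take over the role of the non-linear lifting, and separable examples exist.

\begin{theorem}\label{thm:complex}
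\begin{itemize}
\item[(a)] For every $\beta\in[0,1]$ there is a separable complex Banach space $X$ with $n(X)=1$ and $n_L(X)=\beta$.
\item[(b)] For every $\alpha\in[1/\mathrm{e},1]$ there is a separable complex Banach space $X$ with $n(X)=n_L(X)=\alpha$.
\end{itemize}
\end{theorem}

Both parts come from one construction. Adding norming functionals in order to exclude unwanted operators is a well-known method; see \cite{Sz} and \cite{Fe} for its use with complex structures. Our functionals are built from Gauss sums.

Let $Y$ be a two-dimensional complex normed space and $(P_k)_{k\geq1}$ a sequence of linear projections on $Y$. Put $Q_k=\Id-P_k$ and
\[
U_k(c)=cP_k+\bar cQ_k\qquad(c\in\C),
\]
which is additive and multiplicative in $c$. We assume that $\|U_k(c)\|\leq2|c|$ for all $k$ and $c$. Then $\|P_k\|\leq2$, since $2P_k=U_k(1)-iU_k(i)$. Let $p_k$ be the $k$-th odd prime. For $g,\lambda\in\Z_{p_k}$ put $c_{k,\lambda}(g)=\exp(2\pi i(g^2+\lambda g)/p_k)$. Omitting the index $k$, we have for all $\lambda,\nu,g,g'$
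\begin{equation}\label{eq:gauss}
\Bigl|\sum_gc_\lambda(g)\Bigr|=\Bigl|\sum_gc_\lambda(g)c_\nu(g)\Bigr|=\sqrt p,\qquad
\frac1p\sum_\lambda c_\lambda(g')\overline{c_\lambda(g)}=\delta_{g,g'}.
\end{equation}

Consider the countable alphabet of \emph{ordinary} letters $(k,g)$ and \emph{special} letters $[k,\lambda]$, where $k\geq1$ and $g,\lambda\in\Z_{p_k}$. Let $\Lambda$ now be the set of finite words, including the empty one. For $t\in\Lambda$, let $C(t)$ consist of $t$ and all its extensions by ordinary letters only. For $s\in\Lambda$ and $y\in Y$, define $e_{s,k,g}y\in\ell_\infty(\Lambda,Y)$ by
\[
e_{s,k,g}y=y\,\one_{C(s(k,g))}+\frac14\sum_{\lambda\in\Z_{p_k}}U_k\bigl(c_{k,\lambda}(g)\bigr)y\ \one_{C(s[k,\lambda])}.
\]
For fixed $s$ and $k$, the sets $C(s(k,g))$ and $C(s[k,\lambda])$ are pairwise disjoint, so $\|e_{s,k,g}y\|=\|y\|$. Let $X_0$ be the span of all these functions and $X$ its closure, a separable complex Banach space.

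Put $e^*_{s,k,g}x=x(s(k,g))-x(s)$. For any word $t$, the function $\one_{C(t)}$ takes the same value at $s(k,g)$ as at $s$ unless $t=s(k,g)$, and it vanishes at $s[k,\lambda]$ unless $t=s[k,\lambda]$. Hence $e^*_{s,k,g}e_{s',k',g'}$ is $\Id_Y$ if the triples agree and $0$ otherwise. Checking on the generators, we deduce that all $x\in X$ and $s\in\Lambda$ satisfy
\begin{gather}
\lim_{k\to\infty}\max_g\|e^*_{s,k,g}x\|=0,\label{eq:null}\\
x(s[k,\lambda])=\frac14\sum_gU_k\bigl(c_{k,\lambda}(g)\bigr)e^*_{s,k,g}x.\label{eq:special}
\end{gather}

For a bounded real-linear $L\colon X\to X$ and $s\in\Lambda$, define real-linear operators on $Y$, of norm at most $\|L\|$, by
\[
M_kw=\frac1{p_k}\sum_g(Le_{s,k,g}w)(s(k,g)).
\]
The first of the next two lemmas relates them to the numerical radius. The second shows how the special letters constrain them.

\begin{lemma}\label{lem:cluster}
Let $x\in X_0\cap B_X$ and $s\in\Lambda$. Every cluster point $M$ of $(M_k)$ satisfies \eqref{eq:state} with $\xi=(Lx)(s)$, $y_0=x(s)$ and $\rho=v(L)$. Moreover, $n_L(X)\geq n_L(Y)$.
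\end{lemma}

\begin{proof}
Let $k$ exceed the first entry of every letter occurring in a finite expansion of $x$. Then $x$ equals $x(s)$ on each $C(s(k,g))$ and vanishes on each $C(s[k,\lambda])$. For $y\in B_Y$, the function $x+e_{s,k,g}(y-x(s))$ equals $y$ on $C(s(k,g))$, has norm at most $\frac14\cdot2\cdot2=1$ on the sets $C(s[k,\lambda])$, and agrees with $x$ elsewhere. So the evaluation at $s(k,g)$ and $e_{s,k,g}$ form a free coordinate at $x$. Average over $g$ the inequalities of Lemma~\ref{lem:free-linear}(a), and pass to the limit using \eqref{eq:null} for $Lx$. This gives the first assertion.

Similarly, for $T\in\Lip(X)$ and $a\neq b$ in $X_0$, Lemma~\ref{lem:free-lip} and \eqref{eq:null} give $v(T)\geq n_L(Y)\|(Tb-Ta)(s)\|/\|b-a\|$ for every $s$. The second assertion follows.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $w\in B_Y$ satisfies $L(e_{s,k,g}U_k(c)w)=\bar c\,L(e_{s,k,g}w)$ for all $g$ and all $c\in\T$. Then $\|P_kM_kw\|\leq18\|L\|/\sqrt{p_k}$.
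\end{lemma}

\begin{proof}
We omit $s$ and $k$ from the indices. Put
\[
\tilde x=\sum_ge_gw,\qquad x_\lambda=\sum_ge_gU(c_\lambda(g))w.
\]
On $C(s[k,\nu])$ these functions take the values $\frac14U\bigl(\sum_gc_\nu(g)\bigr)w$ and $\frac14U\bigl(\sum_gc_\nu(g)c_\lambda(g)\bigr)w$. On the sets $C(s(k,g))$ their values have norm at most $1$ and $2$, respectively. By \eqref{eq:gauss}, $\|\tilde x\|\leq\sqrt p$ and $\|x_\lambda\|\leq2\sqrt p$.

By hypothesis, $Lx_\lambda=\sum_g\overline{c_\lambda(g)}\,Le_gw$. Since $PU(c)=cP$, formula \eqref{eq:special} gives
\[
P\bigl((Lx_\lambda)(s[k,\lambda])\bigr)=\frac14\sum_{g,g'}c_\lambda(g')\overline{c_\lambda(g)}\,Pe^*_{g'}Le_gw.
\]
The left-hand side has norm at most $4\sqrt p\,\|L\|$. By \eqref{eq:gauss}, the average over $\lambda$ of the right-hand side is $\frac14\sum_gPe_g^*Le_gw$. So $\|\sum_gPe_g^*Le_gw\|\leq16\sqrt p\,\|L\|$. Finally,
\[
p\,PMw=\sum_gPe_g^*Le_gw+P\bigl((L\tilde x)(s)\bigr),
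\]
and the last term has norm at most $2\sqrt p\,\|L\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
(a) For $0\leq r\leq1$, let $Y_r$ be $\C^2$ with the norm $(1-r)\|\cdot\|_2+r\|\cdot\|_\infty$. Let $(P_k)$ be dense in the set of rank-one orthogonal projections of $\C^2$. The operators $U_k(c)$, $c\in\T$, are unitary, so they have norm at most $\sqrt2$ on $Y_r$. The construction yields spaces $X_r$, which are one vector space with equivalent norms depending continuously on $r$.

We show that $n(X_r)=1$. Let $L\in L(X_r)$, $x\in X_0\cap B_{X_r}$, $s\in\Lambda$ and $\xi=(Lx)(s)$. Choose $y^*\in S_{Y_r^*}$ with $y^*(\xi)=\|\xi\|$. Let $P$ be the orthogonal projection with kernel $\ker y^*$, so that $y^*=y^*P$. Pass to a subsequence along which $P_k\to P$ and $M_k\to M$; the operator $M$ is linear. Because $L$ is linear, Lemma~\ref{lem:rigid} applies to every $w$ of norm at most one in the range of $Q_k$. In the limit, $PM(\Id-P)=0$, so $y^*M$ vanishes on $\ker y^*$. Lemmas~\ref{lem:cluster} and~\ref{lem:free-linear}(b) give $v(L)\geq\|(Lx)(s)\|$. Taking the supremum over $s$ and $x$, we get $v(L)=\|L\|$.

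Next consider the conjugate-linear map $J(z_1,z_2)=(-\bar z_2,\bar z_1)$, which was used in \cite{PH} on the Euclidean plane. It preserves $\|\cdot\|_2$, and $Jy$ is orthogonal to $y$ for every $y$. Hence $JP_k=Q_kJ$ and $JQ_k=P_kJ$, so $J$ commutes with every $U_k(c)$. Acting pointwise, it sends $e_{s,k,g}y$ to $e_{s,k,g}Jy$. It therefore defines a conjugate-linear isometry $\tilde J$ of $X_r$ for $r=0$. By orthogonality, $\|\Id+\tau\theta\tilde J\|=\sqrt{1+\tau^2}$ for $\tau>0$ and $\theta\in\T$. So $v(\tilde J)=0$ by \eqref{eq:lumer}, and $n_L(X_r)=0$ for $r=0$.

For $r=1$, the space $Y_r=\ell_\infty^2$ is lush, so $n_L(X_r)\geq n_L(Y_r)=1$ by Lemma~\ref{lem:cluster} and \cite[Theorem~4.1]{KMMW}. The Lipschitz numerical index is continuous on the set of equivalent norms of a Banach space \cite[Proposition~2.2]{CJT}. Hence $n_L(X_r)$ takes every value in $[0,1]$.

(b) Take a two-dimensional complex space $Y$ with $n(Y)=\alpha$, and let $P_k=\Id$ for all $k$, so that $U_k(c)=c\,\Id$. Each $R\in L(Y)$ acts pointwise on $X$ as a linear operator $\tilde R$ with $\|\tilde R\|=\|R\|$ and $\|\Id+\tau\theta\tilde R\|=\|\Id_Y+\tau\theta R\|$. By \eqref{eq:lumer}, $v(\tilde R)\leq v(R)$. So $n(X)\leq\alpha$.

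Now let $L\colon X\to X$ be bounded and real-linear, and write $L=L'+L''$ with $L'$ linear and $L''$ conjugate-linear. Fix $s\in\Lambda$ and split $M_k=M_k'+M_k''$ accordingly. Lemma~\ref{lem:rigid} applies to $L''$ and every $w\in B_Y$, so $M_k''\to0$. Thus every cluster point of $(M_k)$ is linear. Lemmas~\ref{lem:cluster} and~\ref{lem:free-linear}(b) give $v(L)\geq\alpha\|(Lx)(s)\|$ for all $x\in X_0\cap B_X$. Hence $v(L)\geq\alpha\|L\|$. By Lemma~\ref{lem:linearize}, $n_L(X)\geq\alpha$, and so $n_L(X)=n(X)=\alpha$.
\end{proof}

\begin{corollary}
A pair $(\alpha,\beta)$ equals $(n(X),n_L(X))$ for some complex Banach space $X$ if and only if $1/\mathrm{e}\leq\alpha\leq1$ and $0\leq\beta\leq\alpha$. The space can be taken separable.
\end{corollary}

\begin{proof}
Necessity was recalled in the introduction. For sufficiency, take the $\ell_\infty$-sum of the two spaces given by Theorem~\ref{thm:complex}.
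\end{proof}

The real examples of Section~\ref{sec:real} depend on an uncountable almost disjoint family, and they leave room for positive results on non-separable spaces that are close to separable ones. We have not been able to decide the following case.

\begin{question}
Does $n_L(X)=n(X)$ hold for every weakly compactly generated real Banach space $X$?
\end{question}

\end{document}
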